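# Compatible matrix products beyond affine Dynkin diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odesskii and Sokolov showed that associative products compatible with the matrix product correspond to representations of $M$-structures. They classified the $M$-structures whose two algebras are semisimple in terms of affine $ADE$ diagrams. We remove the semisimplicity hypothesis. We identify all $M$-structures with certain orders on $\mathbb P^1$. We classify those whose representations have no moduli other than the eigenvalues of the central element; this class strictly contains the $ADE$ structures. We give one formula for the $r$-matrix of an arbitrary $M$-structure. Finally, we determine which compatible products come from Nijenhuis operators and construct one that does not.

## 1. Introduction

### 1.1. Definitions

We work over $\mathbb C$ and follow [OS1, OS2]. A *weak $M$-structure* is a finite-dimensional space $L$ with the following data.

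* Subspaces $A,B$, which are associative algebras with a common unit $1$, such that $A\cap B=\mathbb C1$ and $\dim L/(A+B)=1$.
* A $B$–$A$-bimodule structure on $L$ extending the products of $B$ and $A$.
* A nondegenerate symmetric form for which $A$ and $B$ are isotropic, and such that $(bb',x)=(b,b'x)$ and $(x,aa')=(xa,a')$.

Put $N=\dim A=\dim B$. Repeated basis indices are summed, Latin ones over $1,\dots,N-1$ and Greek ones over $0,\dots,N-1$. A basis $1,a_i,b_i,c$ of $L$ is *adapted* if $a_i\in A$, $b_i\in B$, $(a_i,b_j)=\delta_{ij}$, $(1,c)=1$, and all other pairings vanish. Put $a_0=b_0=1$, $c_0=c$ and $c_i=b_i$. Then
$$x=(x,a_\alpha)c_\alpha+(x,c_\alpha)a_\alpha\qquad(x\in L).\tag{1}$$

Let $U(L)$ be the algebra with unit $1$ generated by $L$, in which the products $bx$ and $xa$ are given by the bimodule structure. The element
$$K=a_ib_i+c=a_\alpha c_\alpha\in U(L)$$
does not depend on the adapted basis. If $K$ is central, $L$ is an *$M$-structure*. The opposite structure $L^{op}$ has algebras $B^{op},A^{op}$, and $U(L^{op})=U(L)^{op}$ with the same $K$.

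Let $L$ be an $M$-structure and $M$ a finite-dimensional $U(L)$-module. On $\operatorname{End}M$ put
$$R(x)=a_ixb_i+cx,\qquad x\circ y=R(x)y+xR(y)-R(xy).\tag{2}$$
The product $\circ$ is *compatible* with the matrix product: $xy+u\,x\circ y$ is associative for all $u$. Compatible products correspond bijectively to $M$-structures equipped with a *nondegenerate* representation, that is, one faithful on $A$ and on $B$ [OS1, Thm 2.3], [OS2, Thm 3.4].

### 1.2. Previously known results

To my knowledge, the strongest classification results are the following ones of Odesskii and Sokolov (see also the survey [So]).

* If **both** $A$ and $B$ are semisimple, then $L$ comes from a representation of a bipartite affine $ADE$ quiver whose dimension vector is the minimal imaginary root. The $U(L)$-modules are described by representations of the same quiver [OS2, Thms 4.1–4.3].
* The case of commutative semisimple $A$, and the products on $\mathrm{Mat}_2$, are treated in [OS1, §2.3 and Prop. 1.1].

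They also proved [OS2, Thm 2.2] that operators $S_u$ satisfying
$$S_0=\mathrm{Id},\qquad S_u(x)S_u(y)=S_u(xy+u\,x\circ y)\tag{3}$$
give a solution $r(u_1,u_2)=S_{u_1}S_{u_2}^{-1}/(u_1-u_2)$ of the associative, and hence the classical, Yang–Baxter equation.

We call $\circ$ *Nijenhuis* if (3) has a solution $S_u=1+uR'$. Then $R'$ is a Nijenhuis operator in the sense of [CGM]. The appendix of [OS2] finds such an operator case by case for all the $ADE$ structures.

### 1.3. New results

Let $K$ also denote the coordinate on $\mathbb P^1$. An *order of degree $N$* is a locally free sheaf $\Lambda$ of unital $\mathcal O_{\mathbb P^1}$-algebras whose fibre at $\infty$ is $\operatorname{End}V$, where $\dim V=N$.

Given a line $\ell=\mathbb Cv\subset V$, let $Q\subset\Gamma\subset\Lambda$ consist of the sections whose value at $\infty$ kills $\ell$, respectively preserves $\ell$. We call $(\Lambda,\ell)$ an *exceptional pair* if $H^0(Q)=H^1(Q)=0$. Since $\Gamma/Q=\mathbb C$ and $\Lambda/Q=V$, each of the following conditions is equivalent to this:

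* $H^0(\Gamma)=\mathbb C$ and $H^1(\Gamma)=0$;
* $H^1(\Lambda)=0$, and the map $H^0(\Lambda)\to V$, $a\mapsto av$, is bijective.

**Theorem 1.** *Isomorphism classes of $M$-structures with $\dim A=N$ correspond bijectively to isomorphism classes of exceptional pairs of degree $N$. Under this bijection $A=H^0(\mathbb P^1,\Lambda)$ and $U(L)=H^0(\mathbb A^1,\Lambda)$.*

*Moreover, the $N^2$ elements $a_\alpha b_\beta$ form a basis of $U(L)$ over $\mathbb C[K]$, and $U(L)/(K-\lambda)\cong\mathrm{Mat}_N$ for all but finitely many $\lambda$.*

Call $L$ *discrete* if, for each polynomial $f$, there are only finitely many isomorphism classes of $U(L)$-modules on which $K$ has characteristic polynomial $f$. Discrete structures are classified by the following numerical data.

Let $N\ge2$. A *type* consists of an integer $d$ and compositions $n_i=(n_{i1},\dots,n_{ip_i})$ of $N$ into $p_i\geq2$ positive parts, for $i=1,\dots,t$. We always append $n_\infty=(N-1,1)$, so $p_\infty=2$. The type is then the vector $(N,d,(n_{ij}))$ in the lattice of integer tuples $(r,d,(n_{ij}))$ with $\sum_jn_{ij}=r$ for all $i\in\{1,\dots,t,\infty\}$. This lattice carries the form
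$$\chi(x,x')=rr'+rd'-r'd-\sum_i\sum_{j>k}n_{ij}n'_{ik}.$$

Let $e$ be the vector with $r=1$, $d=0$ and every $n_i=(1,0,\dots,0)$. For $2\le j\le p_i$, obtain $e_{ij}$ from $e$ by moving the $1$ in $n_i$ to position $j$. Obtain $e'$ from $e$ by setting $d=1$. Start from the ordered basis $(e,(e_{ij}),e')$, with the $e_{ij}$ in lexicographic order, and allow these moves on adjacent vectors:
$$(x,y)\mapsto(y-\chi(x,y)x,\ x),\qquad (x,y)\mapsto(y,\ x-\chi(x,y)y).$$
A type is a *Schur type* if it occurs, up to sign, in a basis obtained in this way.

**Theorem 2.** *Let $N\geq 2$.*

**(a)** *An $M$-structure is discrete if and only if $U(L)$ is hereditary. If $A$ and $B$ are semisimple, then $L$ is discrete. If $L$ is discrete, then $A$ and $B$ are hereditary.*

**(b)** *Isomorphism classes of discrete $M$-structures correspond bijectively to Schur types together with distinct numbers $\lambda_1,\dots,\lambda_t\in\mathbb C$, modulo renumbering and the rotations*
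$$(d;\ n_{i1},\dots,n_{ip_i})\mapsto(d-n_{i1};\ n_{i2},\dots,n_{ip_i},n_{i1})\qquad(1\le i\le t).$$
*To obtain $(\Lambda,\ell)$, write $d=qN+s$ with $0\le s<N$ and put $\mathcal E=\mathcal O(q+1)^s\oplus\mathcal O(q)^{N-s}$. Choose generic descending flags in the fibres $\mathcal E(\lambda_i)$, with successive quotients of dimensions $n_{ij}$, and a generic line $\ell\subset\mathcal E(\infty)$. Then $\Lambda$ is the sheaf of endomorphisms preserving the flags at $\lambda_1,\dots,\lambda_t$.*

**(c)** *Every Schur type satisfies*
$$\sum_{i=1}^t\Big(N^2-\sum_jn_{ij}^2\Big)=2N(N-1).\tag{4}$$
*Hence $t\le N$, and there are finitely many families for each $N$.*

**(d)** *The indecomposable finite-dimensional modules of a discrete $M$-structure are uniserial. For each $k\ge1$ and each $\lambda\notin\{\lambda_i\}$, exactly one has length $k$ and $K$-eigenvalue $\lambda$; its dimension is $kN$. For the eigenvalue $\lambda_i$ there are exactly $p_i$ of length $k$. Their dimensions are $n_{ij}+\dots+n_{i,j+k-1}$, where $j\in\mathbb Z/p_i$.*

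When all $n_{ij}=N/p_i$, equation (4) becomes the Platonic equation $\sum(1-1/p_i)=2-2/N$. Its solutions give the dimensions $N=k,2k,12,24,60$ of the $ADE$ list. Section 4 gives discrete families outside both earlier classifications, with arbitrarily many parameters. It also shows that non-discrete structures can have on the order of $N^2$ moduli.

**Theorem 3.**

**(a)** *For every $M$-structure, formula (7) below defines an element of $L\otimes B\otimes\mathbb C(u)$ which solves (3) in every representation.*

**(b)** *The product attached to a nondegenerate representation is Nijenhuis if and only if $A$ or $B$ has a one-dimensional representation.*

**(c)** *There is a compatible product on $\mathrm{Mat}_{49}$ which is not Nijenhuis. Its $M$-structure is discrete and has $A=\mathrm{Mat}_7$.*

The "if" part of (b) is essentially the remark after [OS1, Thm 2.1]; the converse is new. The passage from a filtered algebra to a sheaf of algebras on a curve, and the use of acyclic sheaves for Yang–Baxter equations, are established ideas; see [BG, Po, Ab]. The lifting argument in §3.2 is of a kind standard in the theory of universal localization.

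## 2. Proof of Theorem 1

### 2.1. A basis of $U(L)$

**Lemma 4.** *For a weak $M$-structure, the elements $a_\alpha$ and $a_\alpha c^{s-1}c_\gamma$ $(s\ge1)$ form a basis of $U(L)$.*

*Proof.* Take $a_i,b_i,c$ as generators. The relations rewrite each word $b_ix$ or $xa_j$, with $x$ a generator, as an element of $L$. The two rules for $b_ia_j$ agree, because $b_i(1a_j)=(b_i1)a_j$.

The overlaps have the forms $xaa'$, $bb'x$ and $bca$. They resolve by the bimodule axioms. By the diamond lemma [Be], the irreducible words $a_\alpha c^sb_\beta$ form a basis. These are the listed elements. ∎

### 2.2. From a pair to an $M$-structure

Let $(\Lambda,\ell)$ be exceptional, and put $U=H^0(\mathbb A^1,\Lambda)$. By Tsen's theorem the generic fibre of $\Lambda$ is $\mathrm{Mat}_N(\mathbb C(K))$. Let $\operatorname{tr}:U\to\mathbb C[K]$ be the matrix trace.

Put $O=\mathcal O_{\mathbb P^1,\infty}$ and $z=1/K$. The stalk $\Lambda_\infty$ is an Azumaya algebra with split generic fibre, so $\Lambda_\infty\cong\operatorname{End}V\otimes O$. Use block matrices for a splitting $V=\ell\oplus V'$. Define sheaves $\Lambda'$ and $\mathcal L$, equal to $\Lambda$ on $\mathbb A^1$, by the last two of the following stalks:
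$$Q_\infty=\begin{pmatrix}zO&O\\zO&O\end{pmatrix},\quad
\Lambda'_\infty=\begin{pmatrix}O&z^{-1}O\\zO&O\end{pmatrix},\quad
\mathcal L_\infty=\begin{pmatrix}z^{-1}O&z^{-1}O\\O&O\end{pmatrix}.$$
Then $\Lambda'$ is an order, $\Lambda\cap\Lambda'=\Gamma$, and $\mathcal L$ is a $\Lambda'$–$\Lambda$-bimodule. Put
$$A=H^0(\Lambda),\quad B=H^0(\Lambda'),\quad L=H^0(\mathcal L),\quad (x,y)=[K]\operatorname{tr}(xy),\tag{5}$$
where $[K]$ denotes the coefficient of $K^1$.

**These data form a weak $M$-structure.** Since $Q$ is acyclic, we have $A\cong\Lambda/Q$, $B\cong\Lambda'/Q$ and $L\cong\mathcal L/Q$. Their dimensions are $N,N,2N$, and $A\cap B=H^0(\Gamma)=\mathbb C$. The form is symmetric and invariant. A global section of an order has constant trace, so $A$ and $B$ are isotropic.

For $x\in U$ with at most a simple pole at $\infty$, put $\sigma(x)=(zx)(\infty)\in\operatorname{End}V$. If $x\in L$, then $\sigma(x)=v\otimes\xi_x$, and $x\mapsto\xi_x$ identifies $L/A$ with $V^*$. For $a\in A$ we have $(x,a)=\xi_x(av)$. So $A$ and $L/A$ are perfectly paired, and the form is nondegenerate.

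**The map $U(L)\to U$ is bijective.** The element $a_\alpha c^{s-1}c_\gamma$ has a pole of order $s$, with leading coefficient $a_\alpha v\otimes\xi_{c_\gamma}$. For fixed $s\geq1$ these coefficients form a basis of $\operatorname{End}V$. Hence the basis of Lemma 4 maps to a basis of $U$.

**The element $K_L=a_\alpha c_\alpha$ is central.** The $\xi_{c_\alpha}$ are dual to the $a_\alpha v$, so $\sigma(K_L)=\mathrm{Id}$. Thus $\kappa=K_L-K$ lies in $A$. For $b\in B$,
$$(b,\kappa)=(ba_\alpha,c_\alpha)-\operatorname{tr}b=(b,c)+(b_ib,a_i)-\operatorname{tr}b.$$
The sum $(b,c)+(b_ib,a_i)$ is the trace of right multiplication by $b$ on $B$. Now $Q$ is a right ideal of $\Lambda'$, and $B\cong\Lambda'/Q$ is the simple right module of the fibre of $\Lambda'$ at $\infty$. So that trace equals $\operatorname{tr}b$. Therefore $\kappa\in A\cap B^\perp=\mathbb C$, and $L$ is an $M$-structure. We show in §2.4 that $\kappa=0$.

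### 2.3. From an $M$-structure to a pair

Let $L$ be an $M$-structure and $U=U(L)$. Put $F_0=A$, and $F_n=\sum_{s<n}K^sAL$ for $n\ge1$.

For $y\in L$ we have $ay\in AL$, $by\in L$ and $cy=Ky-a_i(b_iy)$. Hence $xy\equiv(x,1)Ky$ modulo $F_1$ for all $x,y\in L$. Consequently
$$(ax)(a'y)\equiv(x,a')\,K\,ay\pmod{F_1}.\tag{6}$$
It follows that $F_mF_n\subset F_{m+n}$.

The space $F_n$ is spanned by the $N+nN^2$ elements $K^sa_\alpha$ $(s\le n)$ and $K^sa_\alpha b_i$ $(s<n)$. By Lemma 4 it contains $N+nN^2$ independent elements. So this spanning set is a basis, and the $a_\alpha b_\beta$ form a $\mathbb C[K]$-basis of $U$.

**The order.** Extend $U$ to a sheaf $\Lambda$ on $\mathbb P^1$ by taking $\Lambda_\infty$ to be the $O$-span of $zF_1$. This is a unital ring with $O$-basis $a_\alpha,\ za_\alpha b_i$. Thus
$$\Lambda\cong\mathcal O^N\oplus\mathcal O(-1)^{N^2-N},\qquad H^0(\Lambda)=A,\qquad H^1(\Lambda)=0.$$

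Multiplication by $z$ identifies $F_1/F_0\cong A\otimes L/A$ with the fibre at $\infty$. Define a linear isomorphism
$$\sigma:F_1/F_0\to\operatorname{End}_{\mathbb C}A,\qquad \sigma(ax)(a')=(x,a')a.$$
By (6), it is an algebra isomorphism from the fibre. The value of $a\in A$ at $\infty$ is $\sigma(aK)=\sigma(aa_\alpha c_\alpha)$, which is left multiplication by $a$. With $V=A$ and $v=1$, we obtain an exceptional pair.

**Construction (5) recovers $L$.** Clearly $L\subset H^0(\mathcal L)$, and equality follows by dimension.

For $b\in B$, the upper left entry of $b$ is regular at $\infty$, since $(b,1)=0$. The upper left entry of $c$ has a simple pole. So the condition $bc\in L$ forces the lower left block of $b$ to vanish at $\infty$. Hence $B\subset H^0(\Lambda')$, and again equality follows by dimension.

Let $(\ ,\ )'$ denote the form in (5). The formula for $\sigma$ gives $(x,a)'=(x,a)$. Therefore also
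$$(b,x)'=(bx,1)'=(bx,1)=(b,x).$$
It remains to prove $(c,c)'=0$.

We compute left multiplication by $c$ in the basis $a_\alpha b_\beta$. We have $cb=Kb-a_i(b_ib)$. Since $(ca_j,1)=0$, formula (1) gives $ca_j\in(ca_j,b_i)a_i+B$. So the trace of left multiplication by $c$ is $N(K+(ca_i,b_i))$, and therefore $\operatorname{tr}c=K+(ca_i,b_i)$. From $c^2=Kc-a_i(b_ic)$ we obtain
$$(c,c)'=(ca_i,b_i)-(a_i,b_ic)=0,$$
because both terms equal $(1,b_ica_i)$.

### 2.4. The constructions are inverse

Start with a pair and form $L$ as in §2.2. By (5), the polynomial $\operatorname{tr}(c^2)$ is monic and quadratic, with no linear term in $K$. By §2.3, it has no linear term in $K_L=K+\kappa$ either. Hence $\kappa=0$.

The leading coefficients computed in §2.2 show that $AL=H^0(\Lambda(\infty))$, the space of sections with at most a simple pole. They also show that $zAL$ generates $\Lambda_\infty$. So §2.3 returns the original pair.

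Finally, having fibre $\mathrm{Mat}_N$ is an open condition on $\mathbb P^1$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1. Discrete orders are hereditary

In this subsection $O=\mathbb C[[z]]$, and $\Delta$ is an $O$-order in $\mathrm{Mat}_N(\mathbb C((z)))$. We use the following classical facts [Re, §§39–40].

* $\Delta$ is hereditary if and only if it is conjugate to the ring of matrices over $O$ preserving a flag modulo $z$.
* In that case the $\Delta$-stable lattices in $\mathbb C((z))^N$ form a single chain.
* An order over $\mathbb C[K]$ is hereditary if and only if all its completions are.

If the flag has quotients of dimensions $n_1,\dots,n_p$, then $\Delta$ is Morita equivalent to the completed path algebra of an oriented $p$-cycle. Its simple modules have dimensions $n_1,\dots,n_p$, in cyclic order. Its indecomposable finite-dimensional modules are uniserial and are determined by their top and length.

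**Lemma 5.** *If $\Delta$ has only finitely many modules of each finite dimension, then $\Delta$ is hereditary.*

*Proof.* The hypothesis passes to $e\Delta e$ for every idempotent $e$. Indeed, the dimension of $\Delta e\otimes_{e\Delta e}M$ is bounded in terms of $\dim M$, and multiplying this module by $e$ recovers $M$.

Let $e$ be primitive, and let $J$ be the radical of the local ring $e\Delta e$. If $\dim J/J^2\ge2$, the hyperplanes in $J/J^2$ give infinitely many two-dimensional modules with distinct annihilators. So $\dim J/J^2\le1$, and the complete ring $e\Delta e$ is commutative. Hence $e$ has rank one and $e\Delta e=O$. After conjugation, $\Delta=(z^{m_{ij}}O)_{i,j}$, with diagonal idempotents $e_i$.

Suppose that $h=m_{ij}+m_{ji}\ge2$ for some $i,j$. The corner ring at $e_i+e_j$ is generated over $O$ by $e_i,e_j$ and two off-diagonal elements $x,y$, with $xy=z^he_i$ and $yx=z^he_j$. For $\mu\in\mathbb C$, it acts on $O/z^2\oplus O/z^2$, with $x$ and $y$ mapping between the summands by $z$ and $\mu z$.

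An isomorphism between two such modules is a pair of units of $O/z^2$. Compatibility with $x$ makes their constant terms equal. Compatibility with $y$ then makes the two values of $\mu$ equal. So there are infinitely many four-dimensional modules, a contradiction.

Thus $m_{ij}+m_{ji}\le1$ for all $i,j$. Let $P_j$ be the $j$-th column lattice of $\Delta$. We have $z^kP_i\subset P_j$ if $k\ge m_{ij}$, and $P_j\subset z^kP_i$ if $k\le-m_{ji}$. One of these inequalities always holds, so the lattices $z^kP_j$ form a chain. The ring $\Delta$ is the stabilizer of this chain, and is therefore hereditary. ∎

Decompose $U(L)$-modules by the generalized eigenvalues of $K$. Theorem 1, Lemma 5 and the facts above now give the first assertion of (a). They also give (d), once the flags are identified in §3.4.

### 3.2. Semisimple structures are discrete

Let $A$ and $B$ be semisimple. An algebra whose homomorphisms lift along all square-zero extensions is hereditary [CQ]. So let $I\subset T$ be an ideal with $I^2=0$, and let $U(L)\to T/I$ be a homomorphism.

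By separability, its restrictions to $A$ and $B$ lift to unital homomorphisms $f:A\to T$ and $g:B\to T$. Since $B\otimes A^{op}$ is semisimple, its restriction to $L$ lifts to a bimodule map $j:L\to T$. The element $w=j(1)\in1+I$ is invertible.

Put $j'=w^{-1}j$. Then $j'(a)=f(a)$ and $j'(b)=w^{-1}g(b)w$. Hence $j'(xa)=j'(x)j'(a)$ and $j'(bx)=j'(b)j'(x)$. So $j'$ defines the required lift.

### 3.3. Discrete structures have hereditary $A$ and $B$

Let $U(L)$ be hereditary. We work with coherent left $\Lambda$-modules. All stalks of $\Lambda$ are hereditary and the sheaves $\mathcal Ext^1$ have finite support, so $\operatorname{Ext}^2=0$. We regard $V=\Lambda/Q$ as a skyscraper module.

Take a right ideal of $A$ with generators $g_1,\dots,g_n$. Let $I$ and $Z$ be the image and cokernel of
$$\Lambda\to\Lambda^n,\qquad x\mapsto(xg_1,\dots,xg_n).$$
Since $\operatorname{Ext}^*(\Lambda,Q)=H^*(Q)=0$, we have $\operatorname{Hom}(I,Q)=0$, and hence $\operatorname{Ext}^1(Z,Q)=0$.

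If $Z$ had torsion at $\infty$, it would contain $V$. Then $\operatorname{Ext}^1(Z,Q)$ would surject onto $\operatorname{Ext}^1(V,Q)$, which is nonzero because $\Lambda\to V$ does not split. So $Z$ is projective near $\infty$, and $\operatorname{Ext}^1(Z,V)=0$.

It follows that $\operatorname{Ext}^1(Z,\Lambda)=0$. Since $I$ is a quotient of $\Lambda$, also $\operatorname{Ext}^1(Z,I)=0$. Thus $I$ is a direct summand of $\Lambda^n$.

Our right ideal is the image of $\operatorname{Hom}(\Lambda^n,\Lambda)\to\operatorname{Hom}(\Lambda,\Lambda)$. It is therefore isomorphic to $\operatorname{Hom}(I,\Lambda)$, a summand of $A^n$. So $A$ is hereditary. Applying this to $L^{op}$ gives the result for $B$, and completes (a).

### 3.4. The classification

A *parabolic bundle* is a vector bundle on $\mathbb P^1$ with flags in finitely many fibres. We use two known results.

1. Parabolic bundles with flags of lengths $p_i$ at given points are the torsion-free sheaves on the corresponding weighted projective line ([GL] and Lenzing; see [CB, §1]). Its Grothendieck group is the lattice of §1.3, with Euler form $\chi$. The classes $e,e_{ij},e'$ are those of the standard complete exceptional sequence of line bundles. The self-Ext groups of a parabolic bundle are the cohomology groups of its sheaf of flag-preserving endomorphisms.
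2. Every exceptional sheaf, meaning one with $\operatorname{End}=\mathbb C$ and no self-extensions, belongs to a complete exceptional sequence. Mutations act transitively on these sequences ([Me]; see also [AMM, Thm 1.1 and §2.2]).

Up to sign, mutations act on classes by the moves of §1.3. An indecomposable sheaf of positive rank is torsion-free. Consequently, **for any choice of distinct points, an exceptional parabolic bundle of a given type exists if and only if the type is Schur.**

Let $L$ be discrete. By §3.1, $\Lambda$ is hereditary. Choose a $\Lambda$-stable vector bundle $\mathcal E$ with generic fibre $\mathbb C(K)^N$. The chains of stable lattices define flags at the points $\lambda_1,\dots,\lambda_t$ where $\Lambda$ is not maximal, and $\Lambda$ is the stabilizer of these flags.

Adding the line $\ell$ at $\infty$ gives a parabolic bundle with endomorphism sheaf $\Gamma$. This bundle is exceptional exactly when the pair is. So $L$ yields a Schur type. Conversely, every Schur type with any distinct points $\lambda_i$ yields a discrete $M$-structure.

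**The data determine the pair.** Let $\mathrm{Fl}$ be the product of the flag varieties at $\lambda_1,\dots,\lambda_t,\infty$. Let $T$ be its tangent space at the given flags, viewed as a skyscraper sheaf. There is an exact sequence
$$0\to\Gamma\to\mathcal End\,\mathcal E\to T\to0.$$
If the pair is exceptional, then $H^1(\mathcal End\,\mathcal E)=0$. So $\mathcal E$ is the bundle in (b), and $\dim\operatorname{End}\mathcal E=N^2$.

Moreover, $\operatorname{End}(\mathcal E)/\mathbb C\to T$ is an isomorphism. Hence the flags lie in an open orbit of $\operatorname{Aut}\mathcal E$. This orbit is unique, because $\mathrm{Fl}$ is irreducible.

**The pair determines the data up to rotations.** By Skolem–Noether, isomorphic orders are conjugate over $\mathbb C(K)$. So the only ambiguity is the choice of $\mathcal E$.

Stable lattices form a chain at each point. Two choices of $\mathcal E$ therefore differ by a line bundle twist and by steps along the chains at the $\lambda_i$. One step down the chain is the rotation in (b). Twisting by $\mathcal O(-1)$ has the same effect on the type as $p_i$ rotations at $\lambda_i$. This proves (b).

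The equality $\dim\mathrm{Fl}=N^2-1$ is (4). Each summand in (4) is at least $2(N-1)$, so $1\le t\le N$. Since $d$ matters only modulo $N$, (c) follows. ∎

The proof also gives a finite test. A type satisfying (4) is Schur if and only if the square matrix of $\operatorname{End}(\mathcal E)/\mathbb C\to T$ is invertible for generic flags. Any one choice of distinct points $\lambda_i$ suffices for this test.

## 4. Structures with only $A$ semisimple

**Corollary 6.** *The $M$-structures with $A\cong\bigoplus_k\mathrm{Mat}_{m_k}$ correspond to the orders $\Lambda_0$ with $H^1(\Lambda_0)=0$ and $H^0(\Lambda_0)=\bigoplus_k\mathbb Ce_k$, where the $e_k$ are orthogonal idempotents of ranks $m_k$. For $A=\mathrm{Mat}_m$ the correspondence is $\Lambda=\mathrm{Mat}_m(\Lambda_0)$.*

*Proof.* Choose a primitive idempotent $e_k$ in each factor of $A$, and put $e=\sum e_k$. Since $AeA=A$, the constructions
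$$\Lambda_0=e\Lambda e,\qquad \Lambda=\mathcal End_{\Lambda_0}\Big(\bigoplus_k(e_k\Lambda_0)^{m_k}\Big)$$
are mutually inverse, and they preserve the vanishing of $H^1$. The $A$-module $V$ is free of rank one exactly when $\dim e_kV=m_k$ for all $k$. Its free generators form one orbit of $A^\times$, so the choice of $\ell$ does not affect the isomorphism class. ∎

**Example 7 (new discrete families).** Let $m\geq2$. Choose $m+1$ lines in general position in $\mathbb C^m$ and distinct numbers $\lambda_1,\dots,\lambda_{m+1}$. Let $\Lambda_0\subset\mathrm{Mat}_m(\mathcal O)$ consist of the sections preserving the $i$-th line at $\lambda_i$.

Then $H^0(\Lambda_0)=\mathbb C$. The Euler characteristic of $\Lambda_0$ is $m^2-(m+1)(m-1)=1$, so $H^1(\Lambda_0)=0$. We obtain an $(m+1)$-parameter family of discrete $M$-structures with $A=\mathrm{Mat}_m$.

For $m\ge3$ the hereditary algebra $B$ is not semisimple. Indeed, in [OS2, Thm 4.2] a simple $A$ occurs only for $\tilde A_1$ and $\tilde D_4$, where $m=1$ and $m=2$. More generally, Corollary 6 applies to the endomorphism sheaf of any exceptional parabolic bundle with marked points in $\mathbb A^1$.

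**Example 8 (large non-discrete families).** Let $m=2k$, and use $k\times k$ blocks. For a linear map $\varphi:\mathrm{Mat}_k\to\mathrm{Mat}_k$ put
$$R_\varphi(x)=\begin{pmatrix}0&\varphi(x_{21})\\0&0\end{pmatrix}.$$
Let $\Lambda_\varphi\subset\mathrm{Mat}_m(\mathcal O)$ consist of the sections congruent at $K=0$ to $s+R_\varphi(x)+Kx$ modulo $K^2$, for some $s\in\mathbb C$ and $x\in\mathrm{Mat}_m$.

We have $R_\varphi(x)R_\varphi(y)=0$, and $R_\varphi$ kills $1$, $R_\varphi(x)y$ and $xR_\varphi(y)$. Hence $\Lambda_\varphi$ is an order. It has colength $m^2-1$ and $H^0=\mathbb C$, so $H^1=0$. By Corollary 6 it defines an $M$-structure with $N=m^2$.

An isomorphism $\Lambda_\varphi\cong\Lambda_{\varphi'}$ is given by a $\Lambda_\varphi$-stable bundle of rank $m$ with a projective trivialization, and these data determine $\varphi'$. Up to a twist, the bundle lies between $\mathcal O(-2[0])^m$ and $\mathcal O^m$. It is thus given by a subspace of $\mathbb C^{2m}$, which depends on at most $m^2$ parameters. The trivialization adds fewer than $m^2$ parameters. So the family has at least $k^4-2m^2=N^2/16-2N$ moduli.

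## 5. Proof of Theorem 3

### 5.1. The dual $M$-structure

Define a left action of $A$ and a right action of $B$ on $L$ by
$$(a\cdot x,y)=(x,ya),\qquad(x\cdot b,y)=(x,by).$$
These actions commute and extend the products of $A$ and $B$. With the same form, they define a weak $M$-structure $L^\dagger$ in which the roles of $A$ and $B$ are exchanged. Its distinguished element is $K^\dagger=b_ia_i+c=c_\alpha a_\alpha\in U(L^\dagger)$.

**Lemma 9.** *If $L$ is an $M$-structure, so is $L^\dagger$.*

*Proof.* Expand $c_\alpha a$ and $a\cdot c_\alpha$ by (1). In $U(L)$ and $U(L^\dagger)$ respectively, this gives
$$Ka-aK=(c_\alpha a,c_\gamma)a_\alpha a_\gamma,\qquad aK^\dagger-K^\dagger a=(c_\gamma a,c_\alpha)a_\gamma a_\alpha.$$
The right sides are the same element of $A$, and $A$ embeds in $U(L)$ by Lemma 4. So $K^\dagger$ commutes with $A$. The same argument for $L^{op}$ shows that it commutes with $B$. It then commutes with $c=K^\dagger-b_ia_i$. ∎

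### 5.2. The universal formula

Apply Theorem 1 to $L^\dagger$, and trivialize its order at $\infty$ as in §2.2. We obtain a representation $\rho$ of $U(L^\dagger)$ on $\mathbb C(\lambda)^N$ with $\rho(K^\dagger)=\lambda$. We also obtain a vector $v$ which freely generates this space over $B\otimes\mathbb C(\lambda)$.

Extend scalars to $\mathbb C(\lambda)$. Define a projection $\pi:L\to B$ and elements $l_\beta=l_\beta(\lambda)\in L$ by
$$\rho(y)v=\rho(\pi y)v,\qquad \pi y=(y,l_\beta)b_\beta.$$
The formula promised in Theorem 3(a) is
$$S_u(x)=u\,l_\beta(1/u)\,x\,b_\beta.\tag{7}$$

**The value at $u=0$.** By §2.3, $\rho(y)v=\lambda(y,1)v+O(1)$ as $\lambda\to\infty$. The map $b\mapsto\rho(b)v$ is regular and invertible at $\infty$. Hence $l_\beta\otimes b_\beta=\lambda\,1\otimes1+O(1)$, and $S_0=\mathrm{Id}$.

**Multiplicativity.** Put $\Phi(x)=l_\beta xb_\beta$. We must show that
$$\Phi(x)\Phi(y)-\Phi(x\circ y+\lambda xy)=0.$$
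Represent the bilinear map $(x,y)\mapsto pxqyr$ by the tensor $p\otimes q\otimes r$. The left side is then represented by
$$\begin{aligned}
l_\beta\otimes b_\beta l_\gamma\otimes b_\gamma
&-l_\beta a_i\otimes b_i\otimes b_\beta-l_\beta\otimes a_i\otimes b_ib_\beta\\
&+l_\beta a_i\otimes1\otimes b_ib_\beta-l_\beta\otimes(c+\lambda)\otimes b_\beta .
\end{aligned}$$
Since $\pi$ is the identity on $B$, we have $(l_\beta,b_\gamma)=\delta_{\beta\gamma}$. So (1) gives
$$b_\beta l_\gamma=(l_\gamma a_i,b_\beta)b_i+(b_ib_\beta,l_\gamma)a_i+\delta_{\beta\gamma}c+(b_\beta l_\gamma,c)1.$$
The terms with middle factor $a_i$ or $c$ cancel, and the tensor becomes
$$\begin{aligned}
&\big[(l_\gamma a_i,b_\beta)l_\beta-l_\gamma a_i\big]\otimes b_i\otimes b_\gamma\\
&\quad+(b_\beta l_\gamma,c)\,l_\beta\otimes1\otimes b_\gamma+l_\beta a_i\otimes1\otimes b_ib_\beta-\lambda\, l_\beta\otimes1\otimes b_\beta.
\end{aligned}\tag{8}$$
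So far we have used only $(l_\beta,b_\gamma)=\delta_{\beta\gamma}$.

The kernel of $\pi$ is stable under $y\mapsto a\cdot y$. Its orthogonal complement $W=\operatorname{span}(l_\beta)$ is therefore a right $A$-submodule of $L$. Hence the first line of (8) vanishes, and the second lies in $W\otimes1\otimes B$.

Pair the outer factors of the second line with $b\in B$ and $w\in W$. The result is
$$(bw,c)+(l_\beta a_i,b)(b_ib_\beta,w)-\lambda(b,w)=\big(\pi(c\cdot b)+b_i\pi(a_i\cdot b)-\lambda b,\ w\big).$$
This is zero, because
$$\rho\big(\pi(c\cdot b)+b_i\pi(a_i\cdot b)\big)v=\rho(K^\dagger)\rho(b)v=\lambda\rho(b)v.$$
Since $W$ and $B$ are perfectly paired, (a) follows.

### 5.3. The Nijenhuis criterion

**Sufficiency.** Suppose $A$ has a character, and choose the $a_i$ in its kernel. Induce this character, with $K^\dagger\mapsto\lambda$, from $A[K^\dagger]$ to $U(L^\dagger)$. By Theorem 1 the induced module is free over $B\otimes\mathbb C(\lambda)$ on a vector $v$ with $a_iv=0$ and $cv=\lambda v$.

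The multiplicativity argument of §5.2 applies to this module, with $l_i=a_i$ and $l_0=c+\lambda$. It gives $S_u=1+uR$. If $B$ has a character, apply this to $L^{op}$, which defines the opposite product.

**Necessity.** Let $E=\operatorname{End}M$ and $\bar E=E/\mathbb C1$. For an operator $P$ on $E$ put
$$\delta P(x,y)=P(x)y+xP(y)-P(xy),\qquad T_P(x,y)=P(x)P(y)-P(x\circ y).$$
If $1+uR'$ solves (3), then $\delta R'=\delta R$ and $T_{R'}=0$. All derivations of $E$ are inner, so $R'=R+D$ with $D=\operatorname{ad}h$ for some $h\in E$. The Leibniz rule gives
$$T_{R'}=T_R-\delta\big(DR+\tfrac12D^2\big).$$

Identify bilinear maps on $E$ with $E^{\otimes3}$ as above, and project to $\bar E\otimes\bar E\otimes E$. If $P(x)=pxq$, then $\delta P$ projects to $p\otimes q\otimes1$.

The tensor $T_R$ is (8) with $l_0=c$, $l_i=a_i$ and $\lambda=0$. By (1), the bracket in (8) then equals $-(l_\gamma a_i,l_\beta)b_\beta$. So $T_R$ projects to $-\mu_{ij}\,b_j\otimes b_i\otimes1$, where $\mu_{ij}=(c,a_ia_j)$. Hence $T_{R'}=0$ implies
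$$\mu_{ij}\,b_j\otimes b_i+ha_i\otimes b_i-a_i\otimes b_ih-(c+h)\otimes h=0\quad\text{in }\bar E\otimes\bar E.\tag{9}$$

*Case 1: $h\in B$.* We may write $h=s_ib_i$ with scalars $s_i$. Then
$$R'(x)=(a_i-s_i)xb_i+(c+s_ib_i)x.$$
This is the operator (2) for another adapted basis, so we may assume $h=0$. The $b_i$ are independent in $\bar E$ by nondegeneracy, so (9) gives $\mu_{ij}=0$. The $a_i$ then span an ideal of codimension one in $A$, and $A$ has a character.

*Case 2: $h\notin B$.* Apply to the second factor of (9) a functional which kills $B$ and takes the value $1$ on $h$. This gives $c+h\in A$, so we may write $h=s_ia_i-c$. Then
$$R'(x)=a_ix(b_i+s_i)+x(c-s_ia_i).$$
This is the operator (2) on $E^{op}$ for an adapted basis of $L^{op}$. By Case 1, $B$ has a character. This proves (b).

### 5.4. A product that is not Nijenhuis

**The order.** Let $Y$ be an elliptic curve with origin $o$ and involution $\iota=-1$. Let $f:Y\to\mathbb P^1$ be the quotient map, with $\infty$ not a branch point.

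By Atiyah [At], there is a unique stable bundle $\mathcal W$ of rank $7$ with determinant $\mathcal O(3o)$. Uniqueness gives $\iota^*\mathcal W\cong\mathcal W$. As $\mathcal W$ is simple, $\iota$ lifts to an involution of $\mathcal W$. Put
$$\Lambda_0=(f_*\mathcal End\,\mathcal W)^\iota,\qquad\mathcal G=(f_*\mathcal W)^\iota.$$

We have $H^0(\mathcal End\,\mathcal W)=\mathbb C$ and $H^1(\mathcal End\,\mathcal W)=H^1(\mathcal O_Y)$, and $\iota$ acts on the latter by $-1$. So $H^0(\Lambda_0)=\mathbb C$ and $H^1(\Lambda_0)=0$. By Corollary 6, $\Lambda=\mathrm{Mat}_7(\Lambda_0)$ defines an $M$-structure with $A=\mathrm{Mat}_7$.

**Its lattices.** For an equivariant bundle on $Y$, the holomorphic Lefschetz formula says that $\operatorname{tr}(\iota|H^0)-\operatorname{tr}(\iota|H^1)$ is half the sum of the traces of $\iota$ on the four fixed fibres. Let $t_1,\dots,t_4$ be these traces for $\mathcal W$. They are odd.

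The formula for $\mathcal End\,\mathcal W$ gives $\sum t_i^2=4$, so every $t_i=\pm1$. The formula for $\mathcal W$ gives
$$2\chi(\mathcal G)=3+\tfrac12\sum t_i,$$
where $\chi$ is the Euler characteristic.

At the $i$-th fixed point choose a formal coordinate $s$ with $\iota s=-s$, and put $z=s^2$. Equivariantly, $\mathcal W$ is there $(W_+\oplus W_-)[[s]]$, with $\dim W_+=(7+t_i)/2$. The completion of $\Lambda_0$ is the stabilizer of the two lattices
$$G=W_+[[z]]\oplus sW_-[[z]],\qquad G'=zW_+[[z]]\oplus sW_-[[z]],$$
and $G$ is the completion of $\mathcal G$. Away from the branch points, $\Lambda_0=\mathcal End\,\mathcal G$. In particular $\Lambda_0$ is hereditary, so the $M$-structure is discrete.

Every rank $7$ bundle $\mathcal G_1$ with a $\Lambda_0$-action is therefore obtained from $\mathcal G$ by replacing $G$ with $G'$ at a set $I$ of branch points and twisting by a line bundle. Thus
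$$2\chi(\mathcal G_1)\equiv3+\tfrac12\Big(\sum_{i\notin I}t_i-\sum_{i\in I}t_i\Big)\pmod 7.$$
The right side lies in $\{1,\dots,5\}$, whereas $\chi(\mathcal O^7)=7$. Hence **$\Lambda_0$ cannot act on the trivial bundle $\mathcal O^7$.**

**Neither algebra has a character.** This is clear for $A=\mathrm{Mat}_7$. Suppose $B$ has one. By Theorem 1, the induced module $U(L)\otimes_B\mathbb C$ is $A\otimes\mathbb C[K]$. In this module $F_1A\subset A+KA$, with $F_1$ as in §2.3. So $\Lambda$ acts on the trivial bundle $A\otimes\mathcal O$.

A primitive idempotent of $A$ cuts out a trivial subbundle of rank $7$ with a $\Lambda_0$-action. This is a contradiction.

For generic $\lambda$, the quotient $U(L)/(K-\lambda)\cong\mathrm{Mat}_{49}$ gives a representation which is nondegenerate, because the $a_\alpha b_\beta$ form a basis of this quotient. By (b), its compatible product is not Nijenhuis. This proves (c). ∎
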